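\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ucn}[1]{U\mathcal{C}^n #1}
\newcommand{\udn}[1]{U\mathcal{D}^n #1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Farley's presentation for tree braid groups]{A short proof of Farley's presentation for the cohomology rings of tree braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{$n$-strand braid group} $B_nT$ of a finite tree $T$ is the fundamental group of the space of $n$-element subsets of $T$. Farley presented the ring $H^{\ast}(B_nT;\Z)$ as the quotient of an exterior face ring by an explicit family of coboundaries.

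We give a short, self-contained proof, which needs neither a Morse complex nor a rewriting procedure. Sorting the cubes of the discretized configuration space by their highest corners reduces the theorem to a statement about tensor products of diagonal maps $\Z\to\Z^r$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a finite tree and let $n$ be a positive integer. The $n$-element subsets of $T$ form the \emph{unlabelled configuration space} $\ucn{T}$, whose fundamental group is the \emph{tree braid group} $B_nT$. This space is aspherical \cite{Ghr}, and once $T$ is sufficiently subdivided it deformation retracts onto a finite cubical complex $X=\udn{T}$ \cite{A,PS}. The cohomology ring of $B_nT$ is therefore that of $X$.

Farley and Sabalka \cite{FS2} constructed a map $q\colon X\to\widehat X$ onto a subcomplex of a torus. Farley \cite[Theorem 4.5]{F} found generators for the kernel of the surjection $q^{\ast}$ on integral cohomology, and so obtained a presentation of $H^{\ast}(B_nT;\Z)$. This paper proves the same theorem, with the same generators and relators (Theorem \ref{main}).

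The original argument has two halves. The first produces a basis of $H^{\ast}(X)$. It rests on: i) discrete Morse theory \cite{For} and the gradient field of \cite{FS1}; ii) the theorem of \cite{FH} that the Morse boundary maps vanish, and iii) an analysis of how the resulting cycles meet the supports of the cocycles pulled back from $\widehat X$ \cite{FS2}. The second half expands the relators term by term and uses them, in two rewriting procedures, to reduce each pulled-back cocycle to that basis.

Here one filtration replaces both halves. Every cube of $X$ has a highest corner. The cubes with a given highest corner make up a cochain complex
$$ Q\cong(\Z\to\Z^{r_1})\otimes\dots\otimes(\Z\to\Z^{r_k}), $$
in which each arrow is a diagonal map. If some $r_i$ equals $1$, then $Q$ is acyclic, and the leading terms of the relators kill the leading terms of the generators. If not, the leading terms of the generators span $Q^k$, and those of the relators span $\delta Q^{k-1}$. In both cases the leading terms present $H^{\ast}(Q)$, and the theorem follows by induction along the filtration. The only outside tools are the K\"unneth formula, the long exact cohomology sequence, and the cohomology ring of a torus. The basis with which the original argument begins comes out at the end (Corollary \ref{basis}).

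The objects in the statement of the theorem, and the results that we reprove in Section \ref{torus}, are due to Farley and Sabalka \cite{FS2,F}. Sorting cubes by their highest corners is the descending link method of Bestvina and Brady \cite{BB}, and the gradient field of \cite{FS1} also pairs cubes having the same highest corner. What we add is the observation that the whole presentation can be checked on the graded pieces. Among later papers, Gonz\'alez and Hoekstra-Mendoza \cite{GH} describe the ring in a different way, by computing cup products in the Morse complex. An \cite{An} obtains generation in degree one, for a larger class of graphs, from a tensor decomposition of the \'Swi\k{a}tkowski complex \cite{ADK}; that paper does not determine the relations. I know of no earlier proof of the description of $\operatorname{Ker}q^{\ast}$ other than Farley's.

The paper ends with two examples. Coefficients are integral throughout.

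\section{Background on Configuration Spaces of Trees}

\subsection{The tree}

A vertex is \emph{essential} if its degree is at least $3$. As in \cite{F}, we assume that $T$ is \emph{sufficiently subdivided}: a path joining two different vertices of degree other than $2$ has at least $n-1$ edges. We also assume, as in the paragraphs following \cite[Theorem 4.5]{F}, that essential vertices are never adjacent. This is automatic for $n\ge3$.

Root $T$ at a vertex $\ast$ of degree $1$, so that we can speak of parents, children and ancestors. Identify the vertices with $0,1,2,\dots$ in such a way that each parent is smaller than its children. (The planar numbering of \cite{F} is one such choice.) An edge $e$ runs from a parent $\iota(e)$ to a child $\tau(e)$.

\subsection{The cubical complex}

A cell of $X=\udn{T}$ is a set $c$ of $n$ pairwise disjoint \emph{members}, each a vertex or a closed edge of $T$. A vertex is \emph{occupied} if it is itself a member of $c$. We write $E(c)$ for the set of edges in $c$. The cell is a cube, with a coordinate $t_e\in[0,1]$ running from $\iota(e)$ to $\tau(e)$ for each $e\in E(c)$. Replacing $e$ by one of its endpoints gives the faces $c_{\iota(e)}$ and $c_{\tau(e)}$. We orient $c$ by listing its edges $e_1,\dots,e_j$ with $\iota(e_1)<\dots<\iota(e_j)$. The coboundary of a cellular cochain $\psi$ is then given by
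\begin{equation}\label{delta}
(\delta\psi)(c)=\sum_{i=1}^{j}(-1)^{i-1}\bigl(\psi(c_{\tau(e_i)})-\psi(c_{\iota(e_i)})\bigr).
\end{equation}
The cochain dual to $c$ is denoted $c^{\ast}$.

\section{Background on the Cup Product Complex}\label{torus}

\subsection{Clouds and standard cocycles}

Delete from the graph $T$ the endpoints of all edges of a cell $c$. The vertex sets of the remaining components are the \emph{clouds} of $c$. Two cells are \emph{equivalent} if they have the same edges and occupy equally many vertices in each cloud. The characteristic function $\phi_{[c]}$ of an equivalence class $[c]$ is a \emph{standard cocycle}; Proposition \ref{ring} will justify the name. Let $A\subseteq C^{\ast}(X)$ be the subgroup having these functions as a basis.

Given $e\in E(c)$, replace every other edge of $c$ by an endpoint, and let $[c]_e$ be the class of the resulting $1$-cell. It records $e$ and the number of members of $c$ in each component of $T-e$. Hence it depends only on $[c]$ and $e$, and it is unchanged on passing to a face of $c$ that retains $e$. The sets
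$$ \sigma(c)=\{[c]_e \mid e\in E(c)\} $$
are therefore the simplices, including the empty one, of a simplicial complex $K$. This is the complex $K$ of \cite{F}, since a set of classes of $1$-cells has an upper bound in the sense of that paper exactly when it lies in some $\sigma(c)$.

\begin{lemma}\label{determine}
The simplex $\sigma(c)$ determines the class $[c]$.
\end{lemma}

\begin{proof}
It determines $E(c)$, and hence the clouds. Fix a cloud $C$. For each $e\in E(c)$ having an endpoint adjacent to $C$, let $T_e$ be the complement in $T$ of the component of $T-e$ containing $C$. Since $T$ is a tree, the $T_e$ are disjoint, and together they contain exactly the members of $c$ outside $C$. The class $[c]_e$ tells us how many members lie in $T_e$. Subtracting these numbers from $n$ gives the number in $C$.
\end{proof}

\subsection{The map to a torus}

Order the vertices of $K$ by the initial vertices of their edges, breaking ties arbitrarily. Form the torus with one factor $\mathbb{R}/\Z$ for each vertex of $K$, with the product cell structure and orientations. The \emph{cup product complex} $\widehat X$ is the union of the coordinate subtori indexed by the simplices of $K$. Define $q\colon X\to\widehat X$ on a cube $c$ by setting the coordinate $[c]_e$ equal to $t_e \bmod 1$ for $e\in E(c)$, and all other coordinates equal to $0$. These formulas agree on common faces.

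The \emph{exterior face ring} $\Lambda[K]$ is the exterior ring on the vertices of $K$, modulo the monomials that do not come from simplices.

\begin{proposition}\label{ring}
We have $C^{\ast}(\widehat X)=H^{\ast}(\widehat X)$, and this cohomology ring is $\Lambda[K]$. Pulling back cochains identifies it with $A$, the increasing monomial on $\sigma(c)$ corresponding to $\phi_{[c]}$. In particular, $A$ consists of cocycles, and $q^{\ast}$ is the map $A\to H^{\ast}(X)$ taking a cocycle to its class.
\end{proposition}

\begin{proof}
The torus has zero cellular differential, and its cohomology is an exterior ring whose increasing monomials are dual to the cells. Restriction to $\widehat X$ is thus onto, with kernel spanned by the monomials of the omitted cells. The map $q$ carries each open cell $c$ to the open cell indexed by $\sigma(c)$, by a homeomorphism preserving orientation. By Lemma \ref{determine}, the dual of the latter cell pulls back to $\phi_{[c]}$.
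\end{proof}

\section{The Presentation of $H^{\ast}(B_nT)$}

\subsection{The relators}

Call a cell $c$ \emph{blocked} if the parent of each occupied vertex other than $\ast$ is either occupied or an endpoint of an edge of $c$. If $w$ is an occupied vertex of a blocked cell, then all ancestors of $w$ in its cloud are occupied, including the least vertex of that cloud.

An edge $e\in E(c)$ is \emph{bad} if no child of $\iota(e)$ smaller than $\tau(e)$ lies in a cloud containing an occupied vertex. This depends only on $[c]$. For blocked $c$, it says that no such child is occupied, which is the form of the definition used in \cite{F}.

\begin{definition}
Let $e\in E(c)$. Start with the clouds of $c$ and the singletons $\{\iota(e)\}$ and $\{\tau(e)\}$.
\begin{enumerate}
\item If $\iota(e)$ has a parent and it lies in a cloud, merge $\{\iota(e)\}$ with that cloud.
\item If $\tau(e)$ has exactly one child and it lies in a cloud, merge $\{\tau(e)\}$ with that cloud.
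\end{enumerate}
Call the resulting sets \emph{regions}. Let $R_{c,e}$ be the characteristic function of the set of cells that have the same edges as $c_{\tau(e)}$ and occupy as many vertices in each region as it does.
\end{definition}

When $\tau(e)$ is not essential, $R_{c,e}$ is the cochain $R_{\mathcal C,\iota(e)}$ of \cite{F}, where $\mathcal C$ is the cloud picture of $[c]$. When $\tau(e)$ is essential, it is the cochain $R'$ prescribed for that case after \cite[Theorem 4.5]{F}. The \emph{relators} are the coboundaries $\delta R_{c,e}$ with $e$ bad.

\begin{lemma}\label{inA}
Each $\delta R_{c,e}$ lies in $A$.
\end{lemma}

\begin{proof}
Put $p=\tau(e)$ if $\tau(e)$ is essential, and $p=\iota(e)$ otherwise. The other endpoint of $e$ has at most one neighbour besides $p$, and if that neighbour lies in a cloud, the two share a region. Hence every edge of $T$ joining two different regions contains $p$.

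Write $R=R_{c,e}$. By \eqref{delta}, $\delta R$ vanishes on a cell $d$ unless $E(d)$ consists of $E(c)-\{e\}$ and one more edge $g$. In that case
$$ (\delta R)(d)=\pm\bigl(R(d_{\tau(g)})-R(d_{\iota(g)})\bigr), $$
with a sign depending only on $E(d)$. If the ends of $g$ share a region, this is $0$. Otherwise $p\in g$, so each cloud of $d$ lies within one region, and both terms depend only on $[d]$. Thus $\delta R$ is constant on equivalence classes.
\end{proof}

\subsection{The filtration by highest corners}

Let $S(c)$ be the $n$-element set of vertices obtained from $c$ by replacing every edge $e$ by $\tau(e)$. The \emph{height} of $c$ is
$$ h(c)=\sum_{s\in S(c)}2^s, $$
and it determines $S(c)$. Since $h(c_{\tau(e)})=h(c)$ and $h(c_{\iota(e)})<h(c)$, the cochains supported on cells of height at least $m$ form a subcomplex $F_m\subseteq C^{\ast}(X)$.

Let $S$ be any set of $n$ vertices. A \emph{gate} of $S$ is a vertex $v\notin S$ whose set $S_v$ of children in $S$ is nonempty. The gate is \emph{narrow} if $|S_v|=1$.

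\begin{lemma}\label{tensor}
Let $v_1<\dots<v_k$ be the gates of $S$, let $m=h(S)$, and put $Q=F_m/F_{m+1}$. Then
$$ Q\cong\bigotimes_{i=1}^{k}\bigl(\Z\longrightarrow\Z^{S_{v_i}}\bigr), $$
where each arrow is the diagonal map from degree $0$ to degree $1$. Consequently $H^{\ast}(Q)=Q^k/\delta Q^{k-1}$, and this group is $0$ if some gate is narrow. Among the cells of height $m$, those of dimension $k$ are exactly the blocked ones.
\end{lemma}

\begin{proof}
To specify a cell with $S(c)=S$ is to choose, independently at each gate $v$, either no edge or one edge from $v$ to an element of $S_v$. In $Q$ only the terms $c_{\tau(e_i)}$ of \eqref{delta} survive, and they give the tensor product differential. The cohomology of the $i$th factor is free of rank $|S_{v_i}|-1$ and lies in degree $1$, so the K\"unneth formula gives the assertions about $H^{\ast}(Q)$. Finally, a cell is blocked exactly when it has an edge at every gate.
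\end{proof}

The support of $\phi_{[c]}$ has a unique cell of least height, its \emph{leading cell}: the one occupying an initial segment of each cloud in the order on vertices. Likewise $R_{c,e}$ has a leading cell, which occupies an initial segment of each region. Call $c$ \emph{minimal} if it is the leading cell of $\phi_{[c]}$. Minimal cells are blocked, because parents are smaller than their children.

The next lemma is where we use sufficient subdivision. Its first part is a variant of the uniqueness statements for blocked cells in \cite[Lemma 4.1]{FS2} and \cite{S}.

\begin{lemma}\label{leading}
Let $c$ be a blocked cell and put $S=S(c)$.
\begin{enumerate}
\item If $S$ has no narrow gate, then $c$ is minimal.
\item If $c$ is minimal, $e\in E(c)$, and no narrow gate of $S$ is smaller than $\iota(e)$, then $c_{\tau(e)}$ is the leading cell of $R_{c,e}$.
\end{enumerate}
\end{lemma}

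\begin{proof}
If the conclusion of (1) fails, some cloud $C$ contains an occupied vertex $w$ and an unoccupied vertex $x<w$. In (2), the cell $c_{\tau(e)}$ occupies an initial segment of every region except possibly that of $\iota(e)$, since $c$ is minimal and $\tau(e)$ is least in its region. So if the conclusion of (2) fails, the parent of $x=\iota(e)$ lies in a cloud $C$ containing an occupied vertex $w>x$. In both cases $x\notin S$, and it suffices to find a narrow gate among the proper ancestors of $x$.

The vertex $x$ is not a descendant of $w$, as $x<w$. Nor is it an ancestor of $w$, for then it would lie in $C$ and be occupied. Hence the paths from $\ast$ to $x$ and to $w$ part at an essential vertex $u$. Both $u$ and its child $u^{+}$ towards $w$ lie on the path from $x$ to $w$, and so in $C$. Since $c$ is blocked, both are occupied.

Let $u^{-}$ be the nearest proper ancestor of $u$ of degree other than $2$. The path $[u^{-},u]$ has at least $n$ vertices and misses $u^{+}\in S$, so it has a vertex outside $S$. Let $v$ be the one nearest to $u$. Then $v\ne u$, and $v$ is a gate. If $v\neq u^{-}$, it has only one child. If $v=u^{-}$, the rest of the path together with $u^{+}$ accounts for all $n$ elements of $S$, so only one child of $v$ is in $S$. Either way $v$ is narrow.
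\end{proof}

\subsection{Completeness of the relators}

Put $A_m=A\cap F_m$. Let $I_m$ be the subgroup generated by the relators $\delta R_{c,e}$ for which $R_{c,e}\in F_m$. Its elements are coboundaries in $F_m$, and they lie in $A_m$ by Lemma \ref{inA}.

\begin{proposition}\label{graded}
For every $m$, the map $A_m\to H^{\ast}(F_m/F_{m+1})$ is onto, with kernel $A_{m+1}+I_m$.
\end{proposition}

\begin{proof}
There is nothing to prove unless $m=h(S)$ for some $S$, and we use the notation of Lemma \ref{tensor}. Let $\bar A=A_m/A_{m+1}$ and $\bar I$ be the images of $A_m$ and $I_m$ in $Q$. The standard cocycles have disjoint supports, so $\bar A$ is spanned by the $c^{\ast}$ with $c$ minimal of height $m$. Thus $\bar A\subseteq Q^k$ and $\bar I\subseteq\bar A\cap\delta Q^{k-1}$. We must show that
$$ \bar A/\bar I\longrightarrow Q^k/\delta Q^{k-1} $$
is an isomorphism. Observe that if $c$ has height $m$, the edge $e\in E(c)$ is bad, and $c_{\tau(e)}$ is the leading cell of $R_{c,e}$, then the element $\delta(c_{\tau(e)}^{\ast})$ of $Q$ belongs to $\bar I$.

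\emph{Suppose that $S$ has a narrow gate.} The target is then $0$. Let $c$ be minimal of height $m$, and let $e$ be its edge at the least narrow gate. No child of $\iota(e)$ is occupied, so $e$ is bad. By Lemma \ref{leading}(2), $\bar I$ contains $\delta(c_{\tau(e)}^{\ast})=\pm c^{\ast}$. Hence $\bar I=\bar A$.

\emph{Suppose that $S$ has no narrow gate.} By Lemma \ref{leading}(1), every $k$-cell of height $m$ is minimal, so $\bar A=Q^k$. A $(k-1)$-cell $b$ of height $m$ lacks an edge at exactly one gate $v$. Inserting the edge $e$ from $v$ to $\min S_v$ gives a $k$-cell $c$ in which $e$ is bad, with $c_{\tau(e)}=b$. By Lemma \ref{leading}(2), $\delta b^{\ast}\in\bar I$. Hence $\bar I=\delta Q^{k-1}$.
\end{proof}

\begin{theorem}[Farley \cite{F}]\label{main}
The map $q^{\ast}\colon H^{\ast}(\widehat X)\to H^{\ast}(X)$ is onto. Under the identification $H^{\ast}(\widehat X)=\Lambda[K]=A$, its kernel is generated, even as an abelian group, by the elements $\delta R_{c,e}$, where $c$ is a cell and $e$ is a bad edge of $c$. In particular, if $I$ is the ideal that these elements generate, there is a ring isomorphism
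$$ H^{\ast}(\udn{T};\Z)\cong\Lambda[K]/I. $$
\end{theorem}

\begin{proof}
We show by downward induction on $m$ that $A_m\to H^{\ast}(F_m)$ is onto with kernel $I_m$. For large $m$ all of these groups are $0$. By Proposition \ref{ring}, the case $m=0$ is the theorem.

By Proposition \ref{graded}, $H^{\ast}(F_m)\to H^{\ast}(F_m/F_{m+1})$ is onto in every degree. The long exact sequence therefore breaks up into
\begin{equation}\label{ses}
0\longrightarrow H^{\ast}(F_{m+1})\longrightarrow H^{\ast}(F_m)\longrightarrow H^{\ast}(F_m/F_{m+1})\longrightarrow0.
\end{equation}
The image of $A_m$ in the middle group contains the left group, by induction, and maps onto the right group. So it is the whole middle group.

Now let $a\in A_m$ vanish in $H^{\ast}(F_m)$. By Proposition \ref{graded}, $a$ is congruent modulo $I_m$ to some $a'\in A_{m+1}$. Then $a'$ vanishes in $H^{\ast}(F_m)$, and so in $H^{\ast}(F_{m+1})$ by \eqref{ses}. By induction $a'\in I_{m+1}\subseteq I_m$. Hence $a\in I_m$.
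\end{proof}

A cell is \emph{critical} if it is blocked and has no bad edge. We can now recover the basis used in \cite{F}.

\begin{corollary}\label{basis}
The group $H^{\ast}(X)$ is free abelian on the classes of the cocycles $\phi_{[c]}$ with $c$ critical.
\end{corollary}

\begin{proof}
The cokernel of the diagonal $\Z\to\Z^{S_v}$ is free on the elements of $S_v$ other than the least. By Lemma \ref{tensor}, the duals of the critical cells of height $m$ thus form a basis of $H^{\ast}(F_m/F_{m+1})$. Such cells exist only when no gate is narrow, so they are minimal, and $\phi_{[c]}$ lifts $c^{\ast}$ to $F_m$. Now apply \eqref{ses}.
\end{proof}

\section{Examples}

We finish by writing out the smallest nontrivial presentation and checking some Betti numbers.

\begin{example}
Let $n=2$, and let $T$ be the tripod with centre $1$ and leaves $\ast=0$, $2$ and $3$. Then $X$ is a hexagon, and no two of its $1$-cells are equivalent. Let $e_i$ be the edge with $\tau(e_i)=i$, and write $\phi_{ij}$ for the standard cocycle of $\{e_i,j\}$. Every $1$-cell except $\{e_3,2\}$ has a bad edge, and the five relators are
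$$ \phi_{12}-\phi_{32},\quad \phi_{13}-\phi_{23},\quad \phi_{20}-\phi_{32},\quad \phi_{30}-\phi_{23},\quad \phi_{23}+\phi_{32}. $$
The quotient in degree one is infinite cyclic on $\phi_{32}$. The first two relators come from an edge whose terminal vertex is essential, so relators of that kind cannot be omitted. \qed
\end{example}

\begin{example}
Suppose that $T$ has $r$ essential vertices, all of degree $3$, and let $k\ge1$. By Lemma \ref{tensor} and \eqref{ses}, the rank of $H^k(X)$ is the number of sets $S$ having $k$ gates, none of them narrow. The last paragraph of the proof of Lemma \ref{leading} shows that no essential vertex in such a set has a child in the set. So $S$ consists of $2k$ nonempty paths starting at the children of the gates, and a possibly empty path starting at $\ast$. Sufficient subdivision leaves room for every choice of $k$ essential vertices as gates and of path sizes adding up to $n$. The rank is therefore
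$$ \binom rk\binom n{2k}. $$
For $(r,n)=(3,4)$ the first two Betti numbers are $18$ and $3$, and for $(r,n)=(2,5)$ they are $20$ and $5$, in agreement with \cite[Section 5]{F}. \qed
\end{example}

\end{document}
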